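\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dre}{\Delta^{\mathrm{re}}}
\newcommand{\hR}{\widehat R}
\newcommand{\cross}[1]{\xrightarrow{\;#1\;}}

\begin{document}
\setcounter{tocdepth}{1}

\title[A uniform approach to affine generalized root systems]
{A uniform proof of the correspondence between affine generalized root systems and affine Kac--Moody superalgebras}
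\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Shaviv proved that, apart from three families related to $\fgl(n|n)$, the irreducible affine generalized root systems are the sets of real roots of indecomposable symmetrizable affine Kac--Moody superalgebras. The known proofs work through V.~Serganova's list of finite systems. We give a short proof that uses no classification of root systems. We define simple roots, show that they change by a reflection when a wall is crossed, and take their Gram matrix as a Cartan matrix. The three exceptional families appear together, as quotients of the real roots of $\fgl(n|n)^{(1)}$ by a line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1972 I.G.~Macdonald \cite{M} classified affine root systems, which turned out to describe the real roots of affine Kac--Moody algebras. The simple finite dimensional Lie superalgebras were classified by V.G.~Kac \cite{K1} in 1977. The symmetrizable contragredient superalgebras of finite growth were then determined by Kac \cite{K2} and J.W.~van de Leur \cite{vdL}. A superalgebra may have isotropic roots, and these do not define linear reflections. In 1996 V.~Serganova \cite{S1} found axioms that allow such roots, and classified the resulting finite systems.

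A.~Shaviv \cite{Sh} introduced the affine counterpart of these systems, the \emph{affine generalized root systems} (AGRSs), and proved the following theorem. Its terms are defined in Section~\ref{prelim}.

\begin{thm}\label{main}
Up to isomorphism, the irreducible AGRSs are exactly the members of the following four pairwise disjoint families:
\begin{enumerate}
\item the sets of real roots of the indecomposable symmetrizable affine Kac--Moody superalgebras different from $\fgl(n|n)^{(1)}$, $n\geq1$;
\item the sets of roots of $\fgl(n|n)$, $n\geq2$;
\item the rational quotients of the set of real roots of $\fgl(2|2)^{(1)}$;
\item the infinite quotients of the sets of real roots of $\fgl(n|n)^{(1)}$, $n\geq3$.
\end{enumerate}
\end{thm}

The proof in \cite{Sh} reduces an AGRS modulo the kernel of the form. By the classifications of Killing, Cartan and Serganova, the reduction belongs to one of seventeen types. For each type one finds the possible fibres and their relative position, and compares the outcome with the root tables of the affine superalgebras. M.~Gorelik and Shaviv \cite{GSh} treat kernels of any dimension and handle several types at a time, but they also start from this list. M.~Yousofzadeh's description \cite{Y} of the closely related extended affine root supersystems likewise proceeds by the type of the reduction.

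Here we construct the superalgebra directly from the root system. The core of the paper is Theorem~\ref{cover}, which shows that every irreducible AGRS is a quotient of the set of real roots of an affine superalgebra. Its proof uses no classification, and is the same for all types, twisted or not, reduced or not. To deduce Theorem~\ref{main} we quote two standard properties of affine superalgebras (see \ref{affine}), the main one being the corank of the Cartan matrix. The earlier proofs rely on these too, since they are needed just to see that the sets in (1) satisfy the axioms.

The plan is borrowed from the theory without isotropic roots, where Macdonald \cite{M} obtains a base from the walls of a chamber. M.~Cuntz \cite{C} and Cuntz, B.~M\"uhlherr and C.J.~Weigel \cite{CMW} pass from hyperplane arrangements to Weyl groupoids by crossing walls, under the assumption that the chambers are simplicial. In our setting simple roots may be linearly dependent, so this assumption is not available. What replaces it is Definition~\ref{simple} together with Proposition~\ref{wall}. On the side of superalgebras we use odd reflections, and the familiar principle that an imaginary root has the same sign in every base (see \cite{S2,GHS}).

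\subsection{Contents of this paper}
Section~\ref{prelim} contains the definitions and the quoted facts about superalgebras. Section~\ref{pairs} deals with pairs of roots, and Section~\ref{chambers} with chambers and simple roots. The superalgebra is constructed in Section~\ref{algebra}, and Theorem~\ref{main} is proved in Section~\ref{final}. Section~\ref{further} comments on the definition of simple roots.

\section{Preliminaries}\label{prelim}

Let $V$ be a finite dimensional complex vector space with a symmetric bilinear form $(-,-)$. Write $K$ for the kernel of the form and $\cl\colon V\to V/K$ for the projection. The \emph{norm} of $v$ is $(v,v)$, and $v$ is \emph{isotropic} if its norm is zero. For non-isotropic $\alpha$ put
\[
k_{\alpha,v}=\frac{2(\alpha,v)}{(\alpha,\alpha)},\qquad r_\alpha v=v-k_{\alpha,v}\,\alpha .
\]

\begin{defn}[\cite{Sh}]
A non-empty set $R\subset V$, whose elements are called roots, is an \emph{AGRS} if $\dim K=1$ and the following hold.
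\begin{itemize}
\item[(R0)] $R$ spans $V$ and does not meet $K$.
\item[(R1)] If $\alpha,\beta\in R$ and $\alpha$ is non-isotropic, then $k_{\alpha,\beta}\in\ZZ$ and $r_\alpha\beta\in R$.
\item[(R2)] If $\alpha\in R$ is isotropic, there is a bijection $r_\alpha\colon R\to R$ that interchanges $\alpha$ and $-\alpha$, fixes the other roots orthogonal to $\alpha$, and sends each remaining root $\beta$ to $\beta+\alpha$ or $\beta-\alpha$.
\item[(R3)] $\cl(R)$ is finite.
\item[(R4)] For each $\alpha\in R$, the \emph{fibre} $R\cap(\alpha+K)$ is contained in $\alpha+\ZZ\delta_\alpha$ for some $\delta_\alpha\in K$.
\end{itemize}
\end{defn}

It costs nothing to be slightly more general. By a \emph{system} we mean a non-empty set $R$ that satisfies (R0)--(R2) and is covered by finitely many progressions $\alpha+\ZZ\delta_\alpha$ with $\delta_\alpha\in K$. Here $\dim K$ is arbitrary. Every AGRS is a system, and every system satisfies (R3) and $R=-R$.

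A system is \emph{irreducible} if it is not the union of two non-empty mutually orthogonal subsets. (Such subsets would be systems in their spans, so this agrees with \cite{Sh}.) An \emph{isomorphism} is a linear bijection that maps the roots onto the roots and multiplies the form by a non-zero scalar. A root $\alpha$ is \emph{reduced} if $\alpha/2\notin R$. As in \cite{Sh}, we call $\alpha$ \emph{odd} if it is isotropic or $2\alpha\in R$, and \emph{even} otherwise.

\subsection{Kac--Moody superalgebras}
For the material in this subsection see \cite{S2} or \cite[Section 1]{GSe}. Let $U$ be a space with a symmetric bilinear form, with kernel $K_U$, and with a finite basis $\Sigma_0$ whose elements are declared even or odd. The Gram matrix of $\Sigma_0$ and these parities define a contragredient Lie superalgebra $\fg$ with simple roots $\Sigma_0$ and set of roots $\Delta\subset\ZZ\Sigma_0$. Parity is additive on $\ZZ\Sigma_0$. Every symmetrizable contragredient superalgebra arises in this way. If $\Sigma_0$ splits into two non-empty orthogonal parts, then each root lies in the span of one part. If there is no such splitting, $\fg$ is \emph{indecomposable}.

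An element $a$ of a set of simple roots $\Sigma$ is \emph{reflectable} in two cases.
\begin{itemize}
\item $a$ is non-isotropic, and for all $b\in\Sigma\setminus\{a\}$ the number $k_{a,b}$ is a non-positive integer, which is even if $a$ is odd. In this case $r_a\Delta=\Delta$.
\item $a$ is isotropic and odd. In this case put $r_aa=-a$, and for $b\in\Sigma\setminus\{a\}$ put $r_ab=b+a$ if $(a,b)\neq0$ and $r_ab=b$ otherwise.
\end{itemize}
In both cases $r_a\Sigma$ is again a set of simple roots of $\fg$, and its Gram matrix is a Cartan matrix of $\fg$. The sets obtained from $\Sigma_0$ by chains of such reflections are the \emph{bases}. A root $c$ is \emph{real} if $c$ or $c/2$ lies in a base, and $\Dre$ denotes the set of real roots. The superalgebra is \emph{Kac--Moody} if all elements of all bases are reflectable. We use the following elementary facts.
\begin{itemize}
\item[(K1)] A base $\Sigma$ is a basis of $U$, and $\Delta\subset\ZZ_{\geq0}\Sigma\cup\ZZ_{\leq0}\Sigma$.
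\item[(K2)] The positive multiples of $a\in\Sigma$ in $\Delta$ are $a$ and, exactly when $a$ is odd and non-isotropic, $2a$. They have multiplicity one. They are the only positive roots that become negative when $\Sigma$ is replaced by $r_a\Sigma$.
\item[(K3)] Let $\fg$ be indecomposable with $|\Sigma_0|\geq2$. Then no real root lies in $K_U$. If all real root vectors are locally $\ad$-nilpotent, then $\fg$ is Kac--Moody \cite[Lemma 3.1]{HS}.
\end{itemize}

\subsection{Affine superalgebras}\label{affine}
By an \emph{affine superalgebra} we mean an indecomposable symmetrizable Kac--Moody superalgebra that is infinite dimensional and has finite growth. The last condition says that the total multiplicity of the roots of height $m$ is bounded by a polynomial in $m$. These superalgebras are realized by possibly twisted loop superalgebras \cite{K2,vdL}. We need only two consequences of this (see also \cite[Section 1]{GSe} and \cite[Section 1]{GSh}), and only in Section~\ref{final}.
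\begin{itemize}
\item[(A1)] $\Dre=\Delta\setminus K_U$, and this infinite set has finite image in $U/K_U$.
\item[(A2)] $\dim K_U=1$, unless $\fg$ is of type $\fgl(n|n)^{(1)}$ with $n\geq2$.
\end{itemize}

To describe the exception, take linearly independent, mutually orthogonal vectors $e_1,\dots,e_{2n},\delta$, where $e_i$ has norm $1$ for $i\leq n$ and norm $-1$ for $i>n$, and $\delta$ has norm $0$. The roots of $\fgl(n|n)$ are the vectors $e_i-e_j$, $i\ne j$. For $\fgl(n|n)^{(1)}$ one has
\[
\Dre=\{e_i-e_j+m\delta\mid i\neq j,\ m\in\ZZ\},\qquad K_U=\CC\delta\oplus\CC\,\Id,
\]
where $\Id=\sum_{i\leq n}e_i-\sum_{i>n}e_i$. The excluded case $n=1$ has zero Cartan matrix and will not occur.

\begin{defn}
For $n\geq2$ and $q\in\CC$, let $R_{n,q}$ be the image of the set of real roots of $\fgl(n|n)^{(1)}$ in $U/\CC(\Id+q\delta)$. These sets are the \emph{infinite quotients}. The \emph{rational quotients} are those with $q\in\QQ\setminus\ZZ$.
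\end{defn}

The wording of the definition in \cite{Sh} also admits $q\in\ZZ$, but the systems actually obtained there for family (3) have $0<q<1$. Integers must be left out, because $R_{2,q}$ is then not an AGRS (Lemma~\ref{quotients}).

\section{Step i: Pairs of roots}\label{pairs}

In Sections~\ref{pairs}--\ref{algebra}, $R$ is a system. Put
\[
Q=\ZZ R,\qquad Q_0=Q\cap K,\qquad \hR=R\cup Q_0 .
\]
The group $Q$ is finitely generated, so $Q_0$ and $Q/Q_0$ are free abelian of finite rank.

The facts in this section are essentially known. The first lemma is the classical averaging argument. For the second, compare \cite[Lemma 1.11]{S1} and \cite[Section 2]{GSh}.

\begin{lem}\label{noniso}
Let $\alpha,\beta$ be non-isotropic roots with $(\alpha,\beta)\neq0$. Then $0<k_{\alpha,\beta}k_{\beta,\alpha}\leq4$. In particular, the ratio of their norms is a positive rational number. If $k_{\alpha,\beta}=k_{\beta,\alpha}=2$, then $\beta-\alpha\in K$.
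\end{lem}

\begin{proof}
The reflections in non-isotropic roots act on $(Q/Q_0)\otimes\RR$ and permute the finite spanning set $\cl(R)$. Hence they generate a finite group there, which preserves some Euclidean product $\langle-,-\rangle$. Invariance under $r_\alpha$ gives $k_{\alpha,\beta}=2\langle\cl\alpha,\cl\beta\rangle/\langle\cl\alpha,\cl\alpha\rangle$. Now apply the Cauchy--Schwarz inequality and its equality case.
\end{proof}

\begin{lem}\label{iso}
Let $\alpha,\beta$ be roots with $(\alpha,\alpha)=0\neq(\alpha,\beta)$. Then exactly one of $\beta\pm\alpha$ is a root. If $\theta=\beta+\alpha$ is a root, and the form is scaled so that $(\alpha,\beta)=1$, then the pair of norms of $\beta,\theta$ is
\[
(-2,0),\qquad(-1,1)\qquad\text{or}\qquad(0,2),
\]
and exactly one of $\beta,\theta$ is odd.
\end{lem}

\begin{proof}
Let $(\alpha,\beta)=1$, and consider the maximal unbroken string of roots in $\beta+\ZZ\alpha$ through $\beta$. A member $\gamma$ of the string has norm $0$ or $2/k_{\gamma,\alpha}\in[-2,2]$, and adding $\alpha$ raises the norm by $2$. So there are at most three members. The bijection $r_\alpha$ moves each member to a neighbour, so there are exactly two. One of their norms has absolute value at least $1$, and hence is $\pm1$ or $\pm2$. This gives the three pairs.

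In the first and third cases, one of $\beta,\theta$ is isotropic. The other one, $\gamma$, has $k_{2\gamma,\alpha}=\pm\frac12$, so $2\gamma\notin R$. In the second case $r_\beta\alpha=2\beta+\alpha$ is a root not orthogonal to $\alpha$, so exactly one of $2\beta,2\theta$ is a root.
\end{proof}

Thus the map $r_\alpha$ in (R2) is unique, is an involution, and equals $r_{-\alpha}$.

\begin{cor}\label{acute}
\textup{(i)} If $\beta$ is a non-isotropic root, $\mu\in\hR$ and $k_{\beta,\mu}>0$, then $\beta-\mu\in\hR$.

\textup{(ii)} If $\alpha$ and $t\alpha$ are roots, with $t>1$ rational, then $t=2$ and $\alpha$ is non-isotropic.
\end{cor}

\begin{proof}
(i) Here $\mu$ is a root. If it is isotropic, Lemma~\ref{iso} rules out $\beta+\mu\in R$, so $\beta-\mu\in R$. Otherwise use Lemma~\ref{noniso}. Either one of $k_{\beta,\mu},k_{\mu,\beta}$ is $1$, and $\beta-\mu$ equals $-r_\beta\mu$ or $r_\mu\beta$; or both are $2$, and $\beta-\mu\in Q_0$.

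(ii) If $\alpha$ is non-isotropic, then $2/t=k_{t\alpha,\alpha}\in\ZZ$. Suppose that $\alpha$ is isotropic. By (R0) and Lemma~\ref{iso} there is a non-isotropic root $\beta$ with $k_{\beta,\alpha}<0$. By the same lemma, $\beta+\alpha$ and $\beta+t\alpha$ are roots, and both $k_{\beta,\alpha}$ and $tk_{\beta,\alpha}$ lie in $\{-1,-2\}$. So $t=2$ and $\beta,\beta+\alpha,\beta+2\alpha$ are all roots, which is impossible.
\end{proof}

\section{Step ii: Chambers and simple roots}\label{chambers}

\subsection{Notation}
Fix an injective homomorphism $\ell\colon Q_0\to\RR$, and let $E$ be the real affine space of all homomorphisms $h\colon Q\to\RR$ extending $\ell$. Each $v\in Q$ is an affine function on $E$, and this function is constant exactly when $v\in Q_0$. So each root $\alpha$ vanishes on a hyperplane $H_\alpha$. These hyperplanes form a locally finite family, because the roots in one progression differ by constants from a discrete subgroup of $\RR$.

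If $H_\alpha=H_\beta$, then $m\alpha-n\beta\in Q_0$ for some non-zero integers $m,n$. This constant function vanishes on $H_\alpha$, so $m\alpha=n\beta$. By Corollary~\ref{acute}(ii), each of our hyperplanes is therefore $H_\alpha$ for a reduced root $\alpha$, unique up to sign. The roots vanishing on it are $\pm\alpha$ and, if $\alpha$ is non-isotropic, possibly $\pm2\alpha$.

A \emph{chamber} is a connected component of $E\setminus\bigcup H_\alpha$. Every non-zero element of $\hR$ is either positive or negative on a given chamber. We write $C\cross{\alpha}C'$ if the chambers $C,C'$ are adjacent along the wall $H_\alpha$, where $\alpha$ is reduced and positive on $C$. By local finiteness, every reduced root occurs in such a crossing, and any two chambers are joined by a finite chain of crossings.

Given a crossing, $h_0$ denotes a point of $\overline C\cap\overline{C'}$ that lies on no hyperplane of the family other than $H_\alpha$. Thus $h_0(\alpha)=0$. Any $v\in\hR\setminus\ZZ\alpha$ has $h_0(v)\neq0$, and $v$ has the sign of $h_0(v)$ on both $C$ and $C'$.

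\begin{defn}\label{simple}
Let $\beta$ be a root that is positive on a chamber $C$. A \emph{decomposition} of $\beta$ for $C$ is an equality
\[
\beta=\mu+\nu,\qquad\text{where $\mu,\nu\in\hR$ are positive on $C$ and $(\beta,\mu)\neq0$.}
\]
The root $\beta$ is \emph{simple} if it has no decomposition. The set of simple roots is denoted by $\Pi(C)$.
\end{defn}

\begin{lem}\label{basic}
\textup{(i)} If $\alpha,\beta\in\Pi(C)$ are distinct, then $r_\alpha\beta\in\beta+\ZZ_{\geq0}\alpha$.

\textup{(ii)} If $C\cross{\alpha}C'$, then $\alpha\in\Pi(C)$.

\textup{(iii)} $\Pi(C)$ is finite.
\end{lem}

\begin{proof}
(i) We may assume that $(\alpha,\beta)\neq0$. Then $\beta-\alpha\notin\hR$, since otherwise $\beta=\alpha+(\beta-\alpha)$ or $\alpha=\beta+(\alpha-\beta)$ would be a decomposition. Apply Lemma~\ref{iso} if $\alpha$ is isotropic, and Corollary~\ref{acute}(i) if it is not.

(ii) Both summands in a decomposition of $\alpha$ would vanish at $h_0$, and so would be positive integer multiples of $\alpha$.

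(iii) Otherwise one fibre contains infinitely many simple roots. They are isotropic by the proof of (i), and a fixed $h\in C$ is unbounded on them. Take a positive root $\gamma$ not orthogonal to this fibre, and a simple root $\beta$ in the fibre with $h(\beta)>h(\gamma)$. Then $\beta-\gamma\notin R$, so $\gamma+\beta$ is a root. It is again positive and not orthogonal to the fibre. Repeating this step gives $\cl\gamma+m\cl\beta\in\cl(R)$ for all $m\geq0$, contrary to (R3).
\end{proof}

\begin{prop}\label{wall}
If $C\cross{\alpha}C'$, then $\Pi(C')=r_\alpha\Pi(C)$.
\end{prop}

\begin{proof}
If $\alpha$ is non-isotropic, then $r_\alpha$ is an automorphism of $R$ that fixes $K$ pointwise. The map $h\mapsto h\circ r_\alpha$ permutes the chambers, fixes $h_0$ and changes the sign of $\alpha$. So it takes $C$ to $C'$, and the claim follows.

Let $\alpha$ be isotropic. By symmetry it suffices to show that $\theta=r_\alpha\beta$ lies in $\Pi(C')$ for each $\beta\in\Pi(C)$. For $\beta=\alpha$ this is Lemma~\ref{basic}(ii). Let $\beta\neq\alpha$, so that $h_0(\theta)=h_0(\beta)>0$, and suppose that $\theta$ has a decomposition for $C'$.

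If $(\alpha,\beta)=0$, then $\theta=\beta$ has no decomposition for $C$, so one summand is $-\alpha$. The other one is a root $\mu=\beta+\alpha$ with $(\mu,\mu)=(\beta,\beta)=(\beta,\mu)\neq0$. Lemma~\ref{noniso} gives $\alpha\in K$, which is absurd.

So we may scale the form to have $(\alpha,\beta)=1$. By Lemma~\ref{basic}, $\theta=\beta+\alpha$. Neither summand is $-\alpha$, because $\theta+\alpha\notin\hR$ by Lemma~\ref{iso}. Hence the set
\[
M=\{\mu\in\hR\mid \theta-\mu\in\hR,\ \ 0<h_0(\mu)<h_0(\beta)\}
\]
is non-empty. It is stable under $\mu\mapsto\theta-\mu$. We first observe that
\begin{equation}\tag{a}\label{a}
\text{if $\beta$ is non-isotropic, then it is orthogonal to $M$ and to $\theta$.}
\end{equation}
Indeed, as $\beta$ is simple, Corollary~\ref{acute}(i) gives $k_{\beta,\mu}\leq0$ for all $\mu\in M$. On the other hand, $k_{\beta,\mu}+k_{\beta,\theta-\mu}=2+k_{\beta,\alpha}\geq0$ by Lemma~\ref{iso}.

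Consequently $\theta$ has norm $1$ if $\beta$ is non-isotropic, and norm $2$ if $\beta$ is isotropic. By (R1) and (R3), $(\theta,-)$ takes finitely many values on $M$, all real. Choose $\mu\in M$ for which $m=(\theta,\mu)$ is maximal. Then $m\geq(\theta,\theta)/2>0$, so $\mu$ is a root. By Corollary~\ref{acute}(i) and maximality,
\begin{equation}\tag{b}\label{b}
(\theta,\lambda)\leq m\quad\text{for every root $\lambda$ with $0<h_0(\lambda)<h_0(\beta)$.}
\end{equation}

Put $s=(\beta,\mu)$. If $(\alpha,\mu)=0$, then $s=m$. Otherwise $\mu-\alpha$ is a root, since \eqref{b} rules out $\mu+\alpha$. As $\beta=(\mu-\alpha)+(\theta-\mu)$ cannot be a decomposition, we then have $(\beta,\mu-\alpha)=0$, that is, $s=1$. In both cases $s\neq0$, so $\beta$ is isotropic by \eqref{a}. Therefore $(\theta,\theta)=2$, the number $m=k_{\theta,\mu}$ is an integer, and $0<s\leq m$.

Since $\beta$ is simple, $\beta-\mu\notin R$, so $\gamma=\mu+\beta$ is a root. The norm of $\mu$ is non-positive by Lemma~\ref{iso} for the pair $\beta,\mu$, and non-negative by Lemma~\ref{noniso} for the pair $\theta,\mu$. Hence $(\gamma,\gamma)=2s$, and
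\[
k_{\theta,\gamma}=m+1\geq2,\qquad k_{\gamma,\theta}=\frac{m+1}{s}>1 .
\]
Lemma~\ref{noniso} now forces $m=1$. But then the root $\lambda=-r_\theta\gamma=2\theta-\gamma$ has $h_0(\lambda)=h_0(\beta)-h_0(\mu)$ and $(\theta,\lambda)=2>m$. This contradicts \eqref{b}.
\end{proof}

\section{Step iii: The superalgebra of a system}\label{algebra}

Fix a chamber $C_0$. Let $U$ be the space with a basis $\Sigma_0$ in bijection with the finite set $\Pi(C_0)$, and extend this bijection to a linear map $\pi\colon U\to V$. Pull back the form to $U$ and the parities to $\Sigma_0$, and let $\fg$ be the resulting contragredient superalgebra. We say that a base $\Sigma$ of $\fg$ \emph{lies over} a chamber $C$ if $\pi$ restricts to a parity preserving bijection $\Sigma\to\Pi(C)$.

\begin{lem}\label{lift}
Let $\Sigma$ lie over $C$, and let $C\cross{\alpha}C'$. Then the element $a\in\Sigma$ with $\pi(a)=\alpha$ is reflectable, and $r_a\Sigma$ lies over $C'$.
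\end{lem}

\begin{proof}
The element $a$ exists by Lemma~\ref{basic}(ii). If it is isotropic, it is odd. If it is odd and non-isotropic, then $2\alpha\in R$, so $k_{\alpha,\beta}=2k_{2\alpha,\beta}$ is even for all $\beta\in R$. Lemma~\ref{basic}(i) now shows that $a$ is reflectable and that $\pi(r_ab)=r_\alpha\pi(b)$ for $b\in\Sigma$. By Proposition~\ref{wall}, $\pi$ maps $r_a\Sigma$ bijectively onto $\Pi(C')$.

A non-isotropic reflection preserves parity both in $\Delta$ and in $R$. An isotropic reflection changes the parity of exactly those simple roots that are not orthogonal to the reflecting root. In $\Delta$ this holds by additivity, and in $R$ by Lemma~\ref{iso}.
\end{proof}

\begin{thm}\label{cover}
If $R$ is an infinite irreducible system, then $\fg$ is an affine superalgebra and $\pi(\Dre)=R$.
\end{thm}

\begin{proof}
By Lemma~\ref{lift}, every chamber has a base over it. A reduced root $\alpha\in R$ is simple for some chamber, so $\alpha=\pi(a)$ for an element $a$ of such a base. Comparing parities and using (K2), we see that $2\alpha\in R$ if and only if $2a\in\Delta$. Hence $R\subset\pi(\Dre)$. It follows that $\pi$ is onto, that $K_U=\pi^{-1}(K)$, and that $\fg$ is infinite dimensional and indecomposable. In particular $|\Sigma_0|\geq2$.

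Conversely, let $c\in\Delta\setminus K_U$. Then $\pi(c)\in Q$ is a non-constant affine function on $E$. So it is positive at a point of some chamber and negative at a point of some chamber. Join these chambers by a chain of crossings, and lift it to a chain of bases. By (K1), $c$ is positive for the first base and negative for the last. By (K2), $c$ equals $a$ or $2a$ for an element $a$ of a base in the chain. Thus $c$ is real and $\pi(c)\in R$. Together with (K3), this gives $\Dre=\Delta\setminus K_U$ and $\pi(\Dre)=R$.

By (R3), $\Delta$ has finite image in $U/K_U\cong V/K$. So every real root vector is $\ad$-nilpotent, and $\fg$ is Kac--Moody by (K3).

Real roots have multiplicity one. For a positive root $c\in K_U$ we have $\fg_c=\sum_{a\in\Sigma_0}[\fg_a,\fg_{c-a}]$ with $c-a\notin K_U$, so $\dim\fg_c\leq|\Sigma_0|$. Negative roots are treated in the same way. The multiplicities are thus bounded, and $\fg$ has finite growth.
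\end{proof}

\section{Step iv: Proof of the Theorem}\label{final}

We first check which of the candidates satisfy the axioms.

\begin{lem}\label{realroots}
The real roots of an affine superalgebra form an irreducible set satisfying \textup{(R0)--(R3)}. They form an AGRS unless the superalgebra is of type $\fgl(n|n)^{(1)}$.
\end{lem}

\begin{proof}
Axioms (R0) and (R3) follow from (A1). In an orthogonal splitting of $\Dre$, one part would contain $\Sigma_0$ and the other would lie in $K_U$, so $\Dre$ is irreducible. A non-isotropic real root is $a$ or $2a$ for a reflectable element $a$ of a base, with $a$ odd in the second case. This gives (R1).

An isotropic real root $a$ is an odd element of a base. Its root vectors $e\in\fg_a$ and $f\in\fg_{-a}$ satisfy $(\ad e)^2=(\ad f)^2=0$. If $b$ is a root with $(a,b)\neq0$, then $[e,f]$ acts on $N=\bigoplus_m\fg_{b+ma}$ by a non-zero scalar. Hence $N=N_0\oplus[e,N_0]$, where $N_0$ is the kernel of $\ad f$ in $N$, and $\ad e$ is injective on $N_0$. The weights of $N$ are real by (A1), so they have multiplicity one. They therefore fall into disjoint pairs $\{c,c+a\}$, and swapping each pair gives (R2).

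If $\dim K_U=1$, then $\ZZ\Sigma_0\cap K_U$ is cyclic, which gives (R4). Now apply (A2).
\end{proof}

\begin{lem}\label{quotients}
Let $n\geq2$. The roots of $\fgl(n|n)$ form an irreducible AGRS. The set $R_{n,q}$ is an AGRS if and only if $n\geq3$ or $q\in\QQ\setminus\ZZ$. In that case it is irreducible, and the projection $\Dre\to R_{n,q}$ is a bijection compatible with all the maps $r_\alpha$.
\end{lem}

\begin{proof}
For $\fgl(n|n)$ the kernel is $\CC\,\Id$, each fibre lies in a coset of $\ZZ\,\Id$, and $r_{e_i-e_j}$ is the transposition of the indices $i$ and $j$. The first claim follows.

The set $R_{n,q}$ inherits (R0), (R1), (R3) and irreducibility from $\Dre$, and the form on its span has a one dimensional kernel. If the projection is injective on $\Dre$, it carries over the maps $r_\alpha$, and with them (R2).

Two distinct vectors $e_i-e_j$ are congruent modulo $K_U$ only if $n=2$, both are isotropic, and they differ by $\pm\Id$. So for $n\geq3$ the projection is injective and each fibre is a coset of $\ZZ\delta$. For $n=2$ the non-isotropic fibres are such cosets, and the isotropic ones have the form $\alpha+(\ZZ\cup(q+\ZZ))\delta$. Thus (R4) holds exactly when $q\in\QQ$, and the projection is injective when $q\notin\ZZ$.

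Finally, let $n=2$ and $q\in\ZZ$, and put $\alpha=e_1-e_3$ and $\beta=e_2-e_3$. Both $\beta-\alpha=e_2-e_1$ and $\beta+\alpha=e_4-e_3+\Id$ project into $R_{2,q}$. By Lemma~\ref{iso}, this set is not an AGRS.
\end{proof}

So all members of the four families in Theorem~\ref{main} are irreducible AGRSs.

\subsection{The list is complete}
Let $R\subset V$ be an irreducible AGRS. We claim that there are an affine superalgebra and a form preserving linear map $\pi\colon U\to V$ with $\pi(\Dre)=R$. If $R$ is infinite, this is Theorem~\ref{cover}. If $R$ is finite, adjoin a new vector $d$ to the kernel of the form. Then $R+\ZZ d\subset V\oplus\CC d$ is an infinite irreducible system, the signs in (R2) being the same as for $R$. Apply Theorem~\ref{cover} to it, and compose with the projection onto $V$.

Since $\pi$ is onto and $\dim K=1$, the kernel of $\pi$ is a subspace of codimension one in $K_U$. If $\dim K_U=1$, then $\pi$ is an isomorphism and $R$ belongs to family (1). Otherwise, by (A2), the superalgebra is of type $\fgl(n|n)^{(1)}$ with $n\geq2$, and $\ker\pi$ is a line in the plane $\CC\delta\oplus\CC\,\Id$. The line $\CC\delta$ gives family (2). Any other line gives some $R_{n,q}$, which belongs to family (3) or (4) by Lemma~\ref{quotients}.

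\subsection{The families are disjoint}
The sets in (2) are finite, and all the others are infinite. The set $R_{n,q}$ spans a space of dimension $2n-1$, which separates (3) from (4).

Say that $X\subset R$ \emph{generates} $R$ if every reduced root can be obtained from $X$ by repeating the operation $(\alpha,\beta)\mapsto r_\alpha\beta$. Isomorphisms respect this notion, because the maps $r_\alpha$ are unique. A set in (1) is generated by $\Sigma_0$, which has $\dim V$ elements. In (3) and (4) all roots are reduced, by Corollary~\ref{acute}(ii) and because all non-zero norms are $\pm2$. By Lemma~\ref{quotients}, a generating set then lifts to a set spanning $U$, so it has at least $\dim V+1$ elements. This separates (1) from (3) and (4), and completes the proof of Theorem~\ref{main}.\qed

\section{Further remarks}\label{further}

Definition~\ref{simple} differs in two ways from the usual requirement that a simple root is not a sum of two positive roots.

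First, one summand may lie in the kernel. This makes up for the absence of imaginary roots. In the system $\{\pm\alpha+m\delta\mid m\in\ZZ\}$ of type $A_1^{(1)}$, no root is a sum of two roots.

Second, we ask that $(\beta,\mu)\neq0$. In $R_{3,0}$, three mutually orthogonal isotropic roots satisfy
\[
e_1-e_4=(e_5-e_2)+(e_6-e_3).
\]
This relation does not hold in $\fgl(3|3)^{(1)}$. The condition $(\beta,\mu)\neq0$ discards it, and so allows the simple roots to recover the Cartan matrix even when they are linearly dependent in $V$.

\end{document}
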